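# Short proofs and sharper bounds for greedy bin packing with chance constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Keller, Mirrokni and Zadimoghaddam studied bin packing under the constraint $\sum\mu_j+\sqrt{\sum b_j}\le 1$. They proved that every lazy online algorithm uses at most $\frac83\mathrm{OPT}$ machines, that First-Fit uses at most $\frac94\mathrm{OPT}+1$, and that an offline local search uses at most $2\,\mathrm{OPT}+11$. We prove both online theorems in a few lines. One more lemma shows that First-Fit itself uses at most $2\,\mathrm{OPT}$ machines, and this replaces the whole analysis of the local search. Finally, we show that the exact asymptotic constant for the class of lazy algorithms is $9/4$.

## 1. Introduction

### The problem

Each job $p$ has a mean $\mu(p)\ge0$ and a spread $b(p)\ge0$. For a set $S$ of jobs, let $\mu(S)$ and $b(S)$ be the corresponding sums, and put
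$$c(S)=\mu(S)+\sqrt{b(S)}.$$
The set $S$ is *feasible*, or its jobs *fit together*, if $c(S)\le1$. The constraint $\mu(S)+D\sqrt{b(S)}\le V$ of [1], with $D\ge 0$, takes this form after rescaling.

There are $N\ge1$ jobs, each feasible by itself. A *packing* is a partition of the jobs into nonempty feasible sets $S_1,\dots,S_m$, called *machines*. The least possible $m$ is $\mathrm{OPT}$.

An online algorithm is *lazy* if it opens a new machine only when the arriving job fits on no existing machine. Best-Fit is lazy. So is *First-Fit*, which uses the earliest machine on which the job fits.

### Previous results

Cohen, Keller, Mirrokni and Zadimoghaddam [1] proved three guarantees, numbered here as in the arXiv version.

* **Theorem 2 of [1], the main theorem.** Every lazy algorithm has $m\le\frac83\mathrm{OPT}$.
* **Theorem 4 of [1].** First-Fit has $m\le\frac94\mathrm{OPT}+1$.
* **Theorem 6 of [1].** Their offline algorithm Local-Search stops within $N^3$ operations with $m\le2\,\mathrm{OPT}+11$.

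I know of no simpler proofs of these theorems, and of no better bounds for these algorithms. The ratio $8/3$ is the one quoted in later work such as [2].

Other algorithms for this problem were analysed earlier. Wang, Meng and Zhang [3] obtained the asymptotic online ratio $1+\sqrt2+\varepsilon$. Breitgand and Epstein [4] obtained $2+\varepsilon$ online and $2$ offline, by grouping or sorting the jobs by variance-to-mean ratio. Martinovic and Selch [5] study further offline bounds and heuristics.

### What is new

**Theorem A.** Every lazy algorithm has $m<\frac83\mathrm{OPT}$, and First-Fit has $m\le\frac94\mathrm{OPT}$.

**Theorem B.** First-Fit, for every arrival order, has $m\le 2\,\mathrm{OPT}$. So does Local-Search.

**Theorem C.** Every lazy algorithm has $m\le\frac94\mathrm{OPT}+1$. The constant $\frac94$ is best possible for this class.

Theorem A contains both online theorems of [1], and its short proof is the first contribution. Theorem B strengthens Theorems 4 and 6 of [1] by a single argument. Theorem C is a supplement that is not used elsewhere. To my knowledge, Theorems B and C are new. All proofs are self-contained, and Section 5 compares them with the originals.

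### Two properties of greedy packings

Number the machines in order of opening. Machines only grow and $c$ is monotone, so a job that once failed to fit on a machine never fits there later. The final packing of a lazy algorithm therefore satisfies:

> **(L)** Each $S_j$ contains a job $p_j$ such that $S_i\cup\{p_j\}$ is infeasible for all $i<j$.

Here $p_j$ is the job that opened $S_j$. First-Fit satisfies the stronger property:

> **(F)** $S_i\cup\{p\}$ is infeasible for all $i<j$ and all $p\in S_j$.

In both cases **the union of any two machines is infeasible**. All our upper bounds are trivial for $m=1$, so we assume $m\ge2$ throughout.

## 2. The short proof of Theorem A

As in [1], the *weight* of a job or set is $w=\mu+b$. We have $t\le\sqrt t$ on $[0,1]$, and $\sqrt t\le t+\frac14$ for all $t\ge0$. Hence
$$\text{feasible sets weigh at most }1,\qquad\text{sets of weight at most }\tfrac34\text{ are feasible.}\tag{1}$$
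In particular, all the jobs together weigh at most $\mathrm{OPT}$.

**Lazy algorithms.** Among any $k\ge2$ machines, the two lightest have an infeasible union, so their average weight exceeds $\frac38$. Thus
$$\text{any }k\ge2\text{ machines together weigh more than }\tfrac38k.\tag{2}$$
Taking $k=m$ gives $\mathrm{OPT}>\frac38m$. This proves the main theorem of [1].

**First-Fit.** Call a machine *light* if it weighs at most $\frac12$. Then
$$\text{every light machine, except possibly the first light one, holds a single job.}\tag{3}$$
Otherwise one of its jobs would weigh at most $\frac14$. By (1), that job would fit on the first light machine, contrary to (F).

Call a job *lone* if it is alone on its machine. No two lone jobs fit together, so there are at most $\mathrm{OPT}$ of them. By (3), the number $k$ of light machines is at most $\mathrm{OPT}+1$.

If $k\le1$, then $\mathrm{OPT}>\frac{m-1}2$, so $m\le2\,\mathrm{OPT}$. If $k\ge2$, then (2) gives $\mathrm{OPT}>\frac{m-k}{2}+\frac{3k}8$, so
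$$4m<8\,\mathrm{OPT}+k\le9\,\mathrm{OPT}+1.$$
By integrality, $4m\le9\,\mathrm{OPT}$. ∎

## 3. Proof of Theorem B

By (3), the only obstacle to a factor of $2$ is lone jobs that weigh less than $\frac12$. The next lemma shows that an optimal packing has room to round all but two of them up to $\frac12$.

Call a job $p$ *small* if $\{p\}\cup R$ is feasible for some set $R\not\ni p$ with $w(R)\ge\frac12$.

**Lemma.** Among any three small jobs, some two fit together.

*Proof.* Let $p=(\mu,b)$ be small, with witness $R$. The function
$$g(t)=\mu+\left(\tfrac12-t\right)+\sqrt{b+t}$$
is concave on $[0,\frac12]$. At $t=\min\{b(R),\frac12\}$ we have $\frac12-t\le\mu(R)$, so $g(t)\le c(\{p\}\cup R)\le1$. By concavity, $g(0)\le1$ or $g(\frac12)\le1$. That is,
$$\text{(i)}\ \ \mu+\sqrt b\le\tfrac12\qquad\text{or}\qquad\text{(ii)}\ \ \mu+\sqrt{b+\tfrac12}\le1.$$

Among three small jobs, two satisfy the same alternative. Call them $(\mu,b)$ and $(\mu',b')$. In case (i) they fit together because $\sqrt{b+b'}\le\sqrt b+\sqrt{b'}$. In case (ii) they fit together because $\mu,\mu'\le\frac12$ and
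$$b+b'\le(1-\mu)^2+(1-\mu')^2-1\le(1-\mu-\mu')^2.\qquad∎$$

**Every packing with property (F) has $m\le2\,\mathrm{OPT}$.**

Raise the weight of each lone job that is not small to $\frac12$, unless it already weighs that much. Every feasible set still weighs at most $1$. Indeed, it contains at most one lone job, and if that job was raised, then the other jobs of the set together weigh less than $\frac12$. So the total new weight is at most $\mathrm{OPT}$.

Let $k$ be the number of machines that still weigh less than $\frac12$. By (3), all but at most one of them consist of a small lone job. No two lone jobs fit together, so the Lemma gives $k\le3$.

These $k$ machines together weigh more than $\frac{k-1}2$. For $k=2,3$ this follows from (2). For $k=1$ it holds because a machine of weight zero would have a feasible union with any other machine. For $k=0$ it is trivial. Therefore
$$\mathrm{OPT}>\frac{m-k}2+\frac{k-1}2=\frac{m-1}2,$$
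and $m\le2\,\mathrm{OPT}$. This proves Theorem B for First-Fit.

**Local-Search.** The algorithm of [1] starts from any packing and applies four kinds of operation until none is available. The first kind moves a job to a lower-numbered machine on which it fits. So the final packing has property (F), and $m\le2\,\mathrm{OPT}$. ∎

For completeness, we repeat the bound of [1] on the number of operations. Each of the other three kinds reduces the number of machines. Rank the nonempty machines by their numbers. An operation that does not reduce the number of machines lowers the sum, over all jobs, of the rank of the job's machine. This sum lies in $[1,N^2]$. So at most $N^2$ operations are performed at each of the at most $N$ values of $m$, and at most $N^3$ in all.

## 4. Proof of Theorem C

### Upper bound

We replace $w$ by two other additive weights,
$$u=6\mu+9b,\qquad v=6\mu+\tfrac92b,$$
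which satisfy $v\le u\le2v$. For a set $S$, put $s=\sqrt{b(S)}$. The identities
$$u(S)+1-6c(S)=(3s-1)^2,\qquad v(S)+2-6c(S)=\tfrac12(3s-2)^2$$
show that
$$S\text{ infeasible}\ \Longrightarrow\ u(S)>5\ \text{ and }\ v(S)>4.\tag{4}$$
We also have
$$S\text{ feasible}\ \Longrightarrow\ u(S)\le6\ \text{ or }\ 2v(S)\le9.\tag{5}$$
Indeed, if $s\le\frac13$, then $u(S)\le6\mu(S)+3s\le6$. If $\frac13\le s\le1$, then
$$2v(S)\le12(1-s)+9s^2=9-3(3s-1)(1-s)\le9.$$

Call the jobs $p_1,\dots,p_m$ of (L) *leaders*. Give each job a *price*, possibly negative:
$$\pi(p)=\begin{cases}\min\{4,\ 2u(p)-1,\ 2v(p)\}&\text{if $p$ is a leader,}\\ u(p)&\text{otherwise.}\end{cases}$$
The price of a set is the sum of the prices of its jobs. Let $\Pi$ be the total price of all jobs.

**Claim 1: $\Pi\le9\,\mathrm{OPT}$.** We show that $\pi(T)\le9$ for every feasible set $T$. Every job has $\pi\le2v$, so by (5) we may assume $u(T)\le6$.

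If $T$ contains at least three leaders, then $\pi(T)\le2u(T)-3\le9$. If it contains at most two, note that each leader has
$$\pi(p)\le\tfrac12\bigl(4+2u(p)-1\bigr)=u(p)+\tfrac32.$$
Hence $\pi(T)\le u(T)+3\le9$.

**Claim 2: $\Pi>4m-5$.** Divide the machines into three classes, according to which term attains the minimum in the price of the leader. Break ties arbitrarily. In the three classes we have, respectively,
$$\pi(S_i)\ge4,\qquad\pi(S_i)=u(S_i)+u(p_i)-1,\qquad\pi(S_i)\ge v(S_i)+v(p_i).$$

Within the second or third class, pair each machine except the last with the leader of the next machine of that class. By (L), each such pair is infeasible, so (4) applies to it. Suppose the class has $r\ge1$ machines and its last machine is $Z$. Its total price is then at least
$$5(r-1)+u(Z)-r\ \ge\ 4(r-1)+v(Z)-1$$
for the second class, and at least $4(r-1)+v(Z)$ for the third.

Let $e\in\{0,1,2\}$ be the number of these two classes that are nonempty, and let $Y$ be the union of their last machines. Then
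$$\Pi\ge4(m-e)+v(Y)-1.$$
It remains to check that $v(Y)>4(e-1)$. For $e=2$ this follows from (4), since $Y$ is the union of two machines. For $e=1$ it holds because no machine has weight zero, as in Section 3. For $e=0$ it is trivial.

The two claims give $4m-5<9\,\mathrm{OPT}$. By integrality, $m\le\frac94\mathrm{OPT}+1$.

### Lower bound

Consider the lazy algorithm that uses the most recently opened machine on which the job fits. Let $n\ge1$ and $\varepsilon=\frac1{9n}$. Present the following three jobs $(\mu,b)$ in order, and repeat this $9n$ times:
$$\left(\tfrac13,0\right),\qquad\left(0,\tfrac19\right),\qquad(\varepsilon,0).$$
Each triple goes on one machine and brings its cost to $\frac23+\varepsilon$. The next job $(\frac13,0)$ then fits on no existing machine. So $m=9n$.

Packing the three kinds of job separately uses $3n+n+1$ machines. Hence $m/\mathrm{OPT}\ge 9n/(4n+1)$, which tends to $\frac94$. ∎

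## 5. Comparison with the original proofs

The weight $\mu+b$, the bounds (1), and the fact that there are at most $\mathrm{OPT}$ lone jobs all come from [1], and are reproved above. The pairing of consecutive machines in Section 4 also appears in [1]. Weight functions with a bounded number of exceptional bins are a classical tool in bin packing [6].

| Result | Proof in [1] | Proof here |
|---|---|---|
| Lazy, $\frac83$ | Sums over all $\binom m2$ pairs of machines and counts how often each job occurs | Looks at the two lightest machines |
| First-Fit, $\frac94$ | A second all-pairs count, a chain of two inequalities per machine, and a linear combination of the resulting bounds | Observation (3) and one count, with no additive term |
| Factor $2$ | A special algorithm with four operations, "good" jobs and "critical" machines, four machine classes, three chain sums, and a random-choice argument in two cases | Observation (3) and the three-job Lemma, for online First-Fit, with no additive term |

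The original proof of the $\frac83$ bound was already short. The gain there is modest, since we keep its key inequality and remove the double counting. The larger simplification is that (2), (3) and the Lemma give all three theorems of [1] in about a page, two of them in stronger form. They also show that three of the four Local-Search operations are unnecessary for its guarantee.

The proof of Theorem C is longer than that of the $\frac83$ bound, and is included because its constant is optimal. I do not claim that the constant $2$ is optimal for First-Fit.

Finally, [1] lists Next-Fit among the lazy algorithms, although it does not meet the definition given there. For Next-Fit, consecutive machines have an infeasible union. So (1) gives $\frac34\lfloor m/2\rfloor\le\mathrm{OPT}$, and hence $m\le\frac83\mathrm{OPT}+1$.
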